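\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amscd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}{\mathrm{BP}}

\numberwithin{equation}{section}

\title[A short proof of redshift for $(T^n\otimes R)^{hT^n}$]{A short proof of redshift for homotopy fixed points of iterated topological Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a $p$-local connective $\Ee_\infty$-ring of height $m$. Zha proved that $(T^n\otimes R)^{hT^n}$ has height $m+n$ if $m\neq0$, and determined the height if $m=0$. We give a shorter proof of both results. Like Zha, we map $T^n\otimes R$ to an even ring built from Wilson spaces. We control this ring by a bound on its cotangent complex, and we read off the height of its fixed points from an equality of two ideals and a parity argument.
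\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. For $j\geq0$, write $K(j)$ for Morava $K$-theory and $T(j)$ for the telescope of a $v_j$-self map of a finite spectrum of type $j$, and put $T(-1)=\mathbb{S}_{(p)}$. The height of a nonzero $p$-local $\Ee_\infty$-ring $R$ is
\[\mathrm{height}(R)=\sup\{j\geq-1\mid T(j)\otimes R\neq0\}.\]
Let $T$ be the circle group. The $n$-fold iterated topological Hochschild homology $T^n\otimes R$ is the free $\Ee_\infty$-ring with $T^n$-action on $R$. We abbreviate
\[F_n(R)=(T^n\otimes R)^{hT^n}.\]

The ring $F_n(R)$ receives a trace map from $n$-fold iterated algebraic $K$-theory, so one can ask whether it detects $n$ steps of chromatic redshift. For $n=1$, evidence comes from the work of Ausoni--Rognes \cite{AR02} on the Adams summand and of Hahn--Wilson \cite{HW22} on $\BP\langle m\rangle$. Following Rognes, Veen \cite{Vee18} detected $v_{n-1}$ in the connective Morava $K$-theory of $F_n(\Fp)$ for a range of $n$, and Fang \cite{Fan26} transferred this result to other rings. Zha then computed the heights for $\Fp$, $\Zz$ and the image-of-$J$ spectrum \cite{Zha26a}, and went on to prove the following general theorem.

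\begin{thm}[{\cite[Theorem 1.1]{Zha26b}}]\label{thm1}
Let $R$ be a $p$-local connective $\Ee_\infty$-ring of height $m$, where $m=-1$ or $m\geq1$. Then $F_n(R)$ has height $m+n$ for all $n\geq1$.
\end{thm}

This paper gives a simpler proof. The upper bound follows quickly from the trace, so the issue is the lower bound. We keep three ideas from \cite{Zha26a,Zha26b}. The first is to reduce to connective Morava $E$-theory by the chromatic Nullstellensatz. The second is to construct an even ring with $T^n$-action one circle at a time, using the Wilson space technique of Hahn--Raksit--Wilson \cite{HRW25}. The third is to invert a Moore determinant formed from the leading terms of the classes $v_j$; these leading terms already occur in \cite{Vee18} as the Rognes elements. We simplify the rest of the argument in three ways.
\begin{enumerate}
\item The height computation in \cite[\S4]{Zha26b} uses graded $\Ee_2$-polynomial algebras to build a filtered module with suitable weights, which is then localized, completed and divided by a sequence of elements. We replace this construction by the equality of ideals \eqref{eq:ideals} in an ordinary graded ring, and a parity argument (Lemma \ref{lem:criterion}).
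\item The induction in \cite{Zha26a,Zha26b} keeps track of generators and relations. Ours keeps track of the Tor-amplitude of the cotangent complex, a condition borrowed from \cite{BMS19,HRW25}. It applies directly to fields and to connective Morava $E$-theory, with no spherical Witt vectors, completions or finiteness conditions.
\item We run the construction for a ring and for its residue field together. The determinant then has to be examined only over the residue field, where one Laplace expansion suffices.
\end{enumerate}
In \cite{Zha26b}, the cases $m=-1$ and $(p,m)=(2,1)$ need separate arguments that rest on \cite{Zha26a}. Here all cases follow from Proposition \ref{prop:height}, and no result of either paper is used. The same proposition gives Zha's theorem in height zero.

\begin{thm}[{\cite[Theorem 1.2]{Zha26b}}]\label{thm2}
Let $R$ be a $p$-local connective $\Ee_\infty$-ring of height zero, and let $\Lambda$ be the ordinary $p$-adic completion of $\pi_0R$. For $n\geq1$,
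\[\mathrm{height}(F_n(R))=\begin{cases}
0 & \text{if $p$ is a unit in $\pi_0R$,}\\
n-1 & \text{if $p$ is not a unit in $\pi_0R$ and $\Lambda[1/p]=0$,}\\
n & \text{if $\Lambda[1/p]\neq0$.}
\end{cases}\]
\end{thm}

We do not revisit the applications of Theorem \ref{thm1} given in \cite{Zha26b}.

\subsection*{Organization}
Section \ref{sec2} contains the upper bound and the background material. The even rings are constructed in Section \ref{sec3}. Theorem \ref{thm1} is proved in Section \ref{sec4}, and Theorem \ref{thm2} in Section \ref{sec5}.

\subsection*{Conventions}
\begin{enumerate}
\item $\MU$ is $p$-local complex cobordism. An \emph{algebra} is an $\Ee_\infty$-$\MU$-algebra, and actions on algebras are taken in the $\infty$-category of algebras. Ordinary commutative $\Zz_{(p)}$-algebras are algebras through $\MU\to\Zz_{(p)}$.
\item We put $v_0=p$, and $v_1,v_2,\ldots\in\BP_*\subset\MU_*$ are the Hazewinkel generators. The latter are part of a set of polynomial generators of $\MU_*$ over $\Zz_{(p)}$.
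\item We write $A_*=\pi_*A$. If $A$ is even, then $A_*$ is an ordinary commutative ring. The symbol $\Ll$ denotes the algebraic cotangent complex, graded homologically.
\item The notation $x\doteq y$ means that $x=\lambda y$ for some $\lambda\in\Fp^\times$.
\end{enumerate}

\section{Recollections on iterated THH and even algebras}\label{sec2}

We start with the upper bound, which is proved as in \cite{Fan26,Zha26b}.

\begin{lem}\label{lem:upper}
If $R$ is an $\Ee_\infty$-ring and $T(j)\otimes R=0$ for some $j\geq0$, then $T(j+n)\otimes F_n(R)=0$.
\end{lem}
\begin{proof}
The multiplicative trace \cite[Theorem 7.4]{BGT14} and the comparison map for limits give ring maps
\[K(F_{n-1}(R))\longrightarrow\THH(F_{n-1}(R))^{hT}\longrightarrow F_n(R).\]
By Clausen--Mathew--Naumann--Noel \cite{CMNN24}, the $K$-theory of a $T(i)$-acyclic $\Ee_\infty$-ring is $T(i+1)$-acyclic for every $i\geq0$. Induct on $n$.
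\end{proof}

Call an algebra $A$ \emph{admissible} if it is connective and even, $A_0$ is local, and $\Ll_{A_*/\Zz}$ has Tor-amplitude in $[0,1]$. The lower bounds will be reduced to the following \emph{test algebras of height $m$}:
\begin{itemize}
\item for $m=-1$, a field of characteristic $p$;
\item for $m=0$, a valuation ring of characteristic zero and residue characteristic $p$;
\item for $m\geq1$, the connective cover $e_m(L)$ of the height $m$ Morava $E$-theory $E_m(L)$ of an algebraically closed field $L$ of characteristic $p$, with any algebra structure.
\end{itemize}
If $R=e_m(L)$, then $R_*=R_0[u]$ with $|u|=2$, and $R_0$ is a power series ring over $W(L)$ in $m-1$ variables. For $j\geq1$, write $v_j=c_ju^{p^j-1}$ with $c_j\in R_0$. By Lubin--Tate theory, $p,c_1,\ldots,c_{m-1}$ is a regular sequence generating the maximal ideal of $R_0$, and $c_m$ is a unit.

Test algebras are admissible. For $m\neq0$, the ring $R_*$ is regular Noetherian, and the Tor-amplitude condition holds for every Noetherian local complete intersection ring; see \cite[Theorem 1.2]{Avr99} and \cite[\S4]{BMS19}. For $m=0$, which is needed only for Theorem \ref{thm2}, the complex $\Ll_{R/\Zz_{(p)}}$ is concentrated in degree zero by \cite[Theorem 6.5.8(ii)]{GR03}, and every module over a valuation ring has flat dimension at most one.

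Next, let $A$ be a nonzero even algebra with $T^n$-action. The homotopy fixed point spectral sequence collapses, so $A^{hT^n}$ is even. Let $t_1,\ldots,t_n\in\pi_{-2}A^{hT^n}$ be the Euler classes of the standard characters, and let $(t)$ be the ideal they generate. The Gysin sequence identifies $A^{hT^n}/t_n$ with the even algebra $A^{hT^{n-1}}$, and similarly for the other circles. By induction,
\begin{equation}\label{eq:t}
t_1,\ldots,t_n\text{ is a regular sequence in }\pi_*A^{hT^n},\qquad(\pi_*A^{hT^n})/(t)\cong A_*.
\end{equation}
In particular, $(t)/(t)^2$ is free over $A_*$ on the $t_i$. So if $f\in\MU_*$ vanishes in $A_*$, there are unique elements $z_i(f)\in A_*$ with
\[f\equiv\sum_{i=1}^nz_i(f)\,t_i\pmod{(t)^2}.\]
They are preserved by equivariant algebra maps. Setting the other Euler classes to zero shows that $z_i(f)$ depends only on the action of the $i$th circle.

Finally, let $P\to A$ be an algebra map and let $I$ be the kernel of $P_*\to A_*$. There is a natural double suspension map $\sigma^2\colon I\to\pi_{*+2}\THH(A/P)$, and $f\in I$ is detected by $t\,\sigma^2f$ in the homotopy fixed points \cite[Example A.2.4, Lemma A.4.1]{HW22}. Thus, with a suitable sign convention for $t$,
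\begin{equation}\label{eq:sigma}
z_1(f)=\sigma^2f
\end{equation}
whenever $\THH(A/P)$ is even and $f\in\MU_*$ vanishes in $A_*$.

We use one known computation; see \cite[\S2.4]{HW22}. The algebra $\THH(\Fp/\MU)$ is even, and in its homotopy
\begin{equation}\label{eq:power}
(\sigma^2v_j)^p\doteq\sigma^2v_{j+1}\qquad(j\geq0).
\end{equation}
To recall why, note that the class $\bar\tau_j$ of the dual Steenrod algebra maps to a unit multiple of $\sigma v_j\in\pi_*(\Fp\otimes_{\MU}\Fp)$ modulo decomposables. Steinberger \cite[III.2]{BMMS86} showed that $Q^{p^j}\bar\tau_j=\bar\tau_{j+1}$. Suspension to $\THH(\Fp/\MU)$ kills decomposables and commutes with $Q^{p^j}$, which is the $p$th power in degree $2p^j$. For $p=2$, read $\bar\xi_{j+1}$ and $Q^{2^{j+1}}$.

\section{The algebras $A(n)$ and $C(n)$}\label{sec3}

Call a connective algebra $P$ \emph{polynomial} if $P_*$ is a polynomial ring over $\MU_*$ on a set of even generators, where some generators of degree zero may be inverted. Any tensor product of polynomial algebras over $\MU$ is polynomial. The first lemma is the Wilson space technique of \cite[\S3]{HRW25}, applied to fixed points as in \cite{Zha26a}.

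\begin{lem}\label{lem:wilson}
Let $A$ be an admissible algebra with $T^n$-action. There are a polynomial algebra $P$ and an algebra map $P\to A^{hT^n}$ such that $P_*\to A_*$ is surjective.
\end{lem}
\begin{proof}
Let $\MU_{\Zz}$ be integral complex cobordism and put $W_{2r}=\Omega^\infty\Sigma^{2r}\MU_{\Zz}$ for $r\geq0$. Wilson's theorem says that $\MU\otimes\Sigma^\infty_+W_{2r}$ is polynomial; see \cite{Wil73} and \cite[\S3.1]{HRW25}.

Put $B=A^{hT^n}$. The spectrum of units $\mathrm{gl}_1B$ has even homotopy and $\MU_{\Zz}$ has even cells, so every $x\in\pi_{2r}\mathrm{gl}_1B$ extends to a map $\Sigma^{2r}\MU_{\Zz}\to\mathrm{gl}_1B$. The adjoint algebra map $\MU\otimes\Sigma^\infty_+W_{2r}\to B$ has $x$ in its image on homotopy groups. Let $P\to B$ be the tensor product of these maps over all $r$ and $x$.

The image of $P_*$ contains all units of $B_0$ and all elements of positive degree. By \eqref{eq:t}, $B_*\to A_*$ is surjective. Any lift of a unit of $A_0$ is a unit, because it acts on $A$ by an equivariant equivalence. The local ring $A_0$ is generated by its units, so $P_*\to A_*$ is surjective.
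\end{proof}

\begin{lem}\label{lem:step}
Let $A$ be admissible, let $P$ be polynomial, and let $P\to A$ be an algebra map which is surjective on homotopy groups. Then $A'=\THH(A/P)$ is admissible and $A'_*$ is flat over $A_*$. If all $v_j$ vanish in $A_*$, then $\sigma^2v_1,\sigma^2v_2,\ldots\in A'_*$ are linearly independent over $A_*$.
\end{lem}
\begin{proof}
Let $I$ be the kernel of $P_*\to A_*$ and let $N=I/I^2$. Since $\Ll_{P_*/\Zz}$ is a free module, the transitivity sequence shows that $\Ll_{A_*/P_*}$ has Tor-amplitude in $[0,1]$. It has $H_0=0$ and $H_1=N$. Hence it is $N[1]$, and $N$ is flat.

Evenness of $A'$ now follows by a standard argument; compare \cite{BMS19,HRW25}. The Hochschild--Kostant--Rosenberg filtration \cite[Proposition IV.4.1]{NS18} on $\HH(A_*/P_*)$ has graded pieces $(\bigwedge^i\Ll_{A_*/P_*})[i]\simeq\Gamma^i(N)[2i]$. Thus $\HH_*(A_*/P_*)$ is the divided power algebra $\Gamma=\Gamma_{A_*}(N)$, with $N$ in homological degree two. The Whitehead towers of $P$ and $A$ give a multiplicative first quadrant spectral sequence
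\[\HH_*(A_*/P_*)\Longrightarrow A'_*,\]
which is concentrated in even total degrees. So $A'$ is even, $A'_0=A_0$, and $A'_*$ has an exhaustive multiplicative filtration $A_*=G_0\subset G_1\subset\cdots$ with associated graded ring $\Gamma$. Each $\Gamma^i(N)$ is flat over $A_*$, and hence so is $A'_*$.

The construction of $\sigma^2$ applies to filtered algebras. On associated graded objects it gives, up to sign, the usual map $I\to N=\HH_2(A_*/P_*)$. Therefore $\sigma^2f$ lies in $G_1$ and represents $\pm f\in N=G_1/G_0$. Suppose that all $v_j$ lie in $I$. For $j\geq1$, the derivation $\partial/\partial v_j$ of $P_*$ induces an $A_*$-linear map $N\to A_*$ with $v_i\mapsto\delta_{ij}$. This proves the linear independence.

By transitivity, it remains to show that $\Ll_{A'_*/A_*}$ has Tor-amplitude in $[0,1]$. We first check this for $\Ll_{\Gamma/A_*}$. By Lazard's theorem, $N$ is a filtered colimit of finite free modules, so we reduce to $N=A_*$. In that case $\Gamma$ is the colimit over $r$ of the complete intersections
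\[A_*[x_0,\ldots,x_r]/(x_i^p-px_{i+1}\mid 0\leq i<r),\]
and the bound follows.

To pass from $\Gamma$ to $A'_*$, use the Rees algebra $\mathcal R=\bigoplus_iG_is^i\subset A'_*[s]$, which has $\mathcal R/s=\Gamma$ and $\mathcal R[s^{-1}]=A'_*[s^{\pm1}]$. For an $A'_*$-module $M$, the complex $Y=\Ll_{\mathcal R/A_*[s]}\otimes^{\mathrm L}_{\mathcal R}M[s]$ is graded by nonnegative weights, with $s$ of weight one. By base change, $Y/s\simeq\Ll_{\Gamma/A_*}\otimes^{\mathrm L}_\Gamma M$ has homology only in degrees $0$ and $1$. Induction on the weight gives the same for $Y$, and hence for
\[Y[s^{-1}]\simeq(\Ll_{A'_*/A_*}\otimes^{\mathrm L}_{A'_*}M)[s^{\pm1}].\qedhere\]
\end{proof}

\begin{prop}\label{prop:tower}
Let $R\to k$ be an algebra map from an admissible algebra to a field of characteristic $p$. For each $n\geq0$ there is a commutative square of admissible algebras
\[\begin{CD}
R @>>> A(n)\\
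@VVV @VVV\\
k @>>> C(n)
\end{CD}\]
in which the right-hand map is a map of algebras with $T^n$-action, such that:
\begin{enumerate}
\item $A(n)_*$ is flat over $R_*$;
\item some homogeneous prime ideal of $C(n)_*$ contains none of the determinants
\[D_j=\det\bigl(z_i(v_{j+l-1})\bigr)_{1\leq i,l\leq n},\qquad j\geq0.\]
\end{enumerate}
\end{prop}
\begin{proof}
All $v_j$ vanish in $k$, so the determinants are defined. We first construct squares satisfying (1) in which $D_j\neq0$ for all $j\geq1$. Take $A(0)=R$ and $C(0)=k$, where $D_j=1$.

Given the square for $n$, choose $P\to A(n)^{hT^n}$ and $P'\to C(n)^{hT^n}$ by Lemma \ref{lem:wilson}. The polynomial algebra $Q=P\otimes_{\MU}P'$ maps to $C(n)^{hT^n}$, compatibly with $P\to A(n)^{hT^n}$. Define
\[A(n+1)=\THH(A(n)/P)\longrightarrow\THH(C(n)/Q)=C(n+1).\]
The torus $T^n$ acts on $A(n)$ over $P$ and on $C(n)$ over $Q$. Together with the circle action on $\THH$, this makes the displayed map $T^{n+1}$-equivariant. Lemma \ref{lem:step} gives admissibility and flatness.

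Consider the matrix that defines $D_j$ in $C(n+1)_*$, with $j\geq1$. Its first $n$ rows come from $C(n)_*$, since $C(n)\to C(n+1)$ is $T^n$-equivariant. By \eqref{eq:sigma}, its last row is $(\sigma^2v_j,\ldots,\sigma^2v_{j+n})$. Expansion along this row writes the determinant as a $C(n)_*$-linear combination of these classes, in which the coefficient of $\sigma^2v_{j+n}$ is the nonzero determinant $D_j$ of $C(n)$. By Lemma \ref{lem:step}, the combination is nonzero. This completes the induction.

For each $i$, the algebra map $\Fp\to C(n)$ extends to a map $\THH(\Fp/\MU)\to C(n)$ which is equivariant for the $i$th circle. So \eqref{eq:sigma} and \eqref{eq:power} give $z_i(v_j)^p\doteq z_i(v_{j+1})$, with a unit that does not depend on $i$. As $p=0$ in $C(n)_*$, it follows that $D_j\doteq D_0^{p^j}$. Thus $D_0$ is not nilpotent, and any homogeneous prime not containing $D_0$ satisfies (2).
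\end{proof}

\section{The height of $A(n)^{hT^n}$ and the proof of Theorem \ref{thm1}}\label{sec4}

The following criterion does not require $v_0,\ldots,v_h$ to be a regular sequence. This matters for $e_m(L)$, where all $v_j$ with $j\geq1$ are divisible by $u$.

\begin{lem}\label{lem:criterion}
Let $B$ be an even algebra, let $h\geq0$, and let $J\subset B_*$ be an ideal generated by $h$ homogeneous elements. Suppose that $J$ contains $v_0,\ldots,v_{h-1}$, and that $J+(v_h)$ is a proper ideal generated by a regular sequence of length $h+1$. Then $K(h)\otimes B\neq0$.
\end{lem}
\begin{proof}
Write $J=(y_1,\ldots,y_h)$ and $I=J+(v_h)$. The module $I/I^2$ is free of rank $h+1$ over $B_*/I$, so a matrix expressing $y_1,\ldots,y_h,v_h$ in terms of the regular sequence is invertible modulo $I$. The two Koszul complexes are therefore isomorphic at each prime containing $I$, and both are acyclic at the other primes. Hence the Koszul complex of $y_1,\ldots,y_h,v_h$ resolves $B_*/I$. For the compact $B$-module
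\[M=B/y_1\otimes_B\cdots\otimes_BB/y_h,\]
this gives $\pi_*(M/v_h)\cong B_*/I$. So $M\neq0$, and $M/v_h^r$ is even for every $r\geq1$, by induction on $r$.

Suppose that $M[v_h^{-1}]=0$. By compactness, some $v_h^r$ is null on $M$, and then
\[M/v_h^r\simeq M\oplus\Sigma^{r|v_h|+1}M.\]
The right-hand side cannot be even unless $M=0$. Thus $M'=M[v_h^{-1}]$ is nonzero.

Now $M'$ is a module over the ring spectrum $v_h^{-1}\BP$, which has the same Bousfield class as $K(0)\oplus\cdots\oplus K(h)$ by \cite[Theorem 2.1]{Rav84}. So $K(j)\otimes M'\neq0$ for some $j\leq h$. Each $y_i^2$ acts as zero on $M$, so for $j<h$ the element $v_j\in J$ acts nilpotently on $M'$. It also acts invertibly on $K(j)_*M'$, since its image in $K(j)_*\BP$ is a unit. Hence $K(j)\otimes M'=0$ for $j<h$. We conclude that $K(h)\otimes M'\neq0$, and therefore $K(h)\otimes B\neq0$.
\end{proof}

\begin{prop}\label{prop:height}
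If $R$ is a test algebra of height $m$ and $n\geq1$, then $K(m+n)\otimes F_n(R)\neq0$.
\end{prop}
\begin{proof}
Put $h=m+n$. Apply Proposition \ref{prop:tower} to the map from $R$ to the residue field $k$ of $R_0$, and write $A=A(n)$ and $C=C(n)$. Let $\pp\subset\pi_*A^{hT^n}$ be the preimage of a homogeneous prime of $C_*$ that contains no $D_j$. Let $B$ be the even algebra obtained from $A^{hT^n}$ by inverting all homogeneous elements outside $\pp$. The map $R\to A$ extends equivariantly to $T^n\otimes R$, so there are ring maps
\[F_n(R)\longrightarrow A^{hT^n}\longrightarrow B.\]
It suffices to find an ideal $J\subset B_*$ as in Lemma \ref{lem:criterion}. By \eqref{eq:t}, the elements $t_i\in\pp$ form a regular sequence in $B_*$. The quotient $B_*/(t)$ is a localization of $A_*$, so it is flat over $R_*$.

\smallskip
\emph{The case $m\leq0$.} For $j>m$, the class $v_j$ vanishes in $R_*$, so $v_j=\sum_ib_{ij}t_i$ in $\pi_*A^{hT^n}$. The image of $b_{ij}$ in $C_*$ is $z_i(v_j)$. The determinant of $(b_{ij})_{m<j\leq h}$ therefore maps to $D_{m+1}$, and is a unit in $B_*$. Hence $(v_{m+1},\ldots,v_h)=(t)$ in $B_*$. Take $J=(v_0,\ldots,v_{h-1})$. Then $J+(v_h)$ is generated by $t_1,\ldots,t_n$ if $m=-1$, and by $t_1,\ldots,t_n,p$ if $m=0$. These are regular sequences of length $h+1$ in $\pp B_*$.

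\smallskip
\emph{The case $m\geq1$.} Lift the images of $u$ and $c_j$ in $A_*$ to homogeneous elements of $\pi_*A^{hT^n}$ with the same names. Then $p,u,c_1,\ldots,c_{m-1}$ lie in $\pp$, while $c_m$ does not. By \eqref{eq:t}, there are homogeneous $b_{ij}$ with
\begin{equation}\label{eq:v}
v_j=c_ju^{p^j-1}+\sum_{i=1}^nb_{ij}t_i\qquad(j\geq1).
\end{equation}
Since $u$ vanishes in $k$, its image in $\pi_*C^{hT^n}$ lies in $(t)$. If $p^j>2$, the term $c_ju^{p^j-1}$ therefore maps into $(t)^2$, and $b_{ij}$ maps to $z_i(v_j)\in C_*$. So whenever $p^j>2$, the $n$ equations \eqref{eq:v} for $v_j,\ldots,v_{j+n-1}$ can be solved for $t_1,\ldots,t_n$ over $B_*$. This gives
\begin{equation}\label{eq:solve}
(t)\subset(v_j,\ldots,v_{j+n-1},\,u^{p^j-1})\qquad\text{in $B_*$, if }p^j>2.
\end{equation}
We use this inclusion twice.

First take $j=m+1$. Modulo $(v_{m+1},\ldots,v_h)$, each $t_i$ is a multiple of $u^{p^{m+1}-1}$, so $v_m\equiv(c_m+au)u^{p^m-1}$ for some $a\in B_{-2}$. The element $c_m+au$ lies outside $\pp B_*$, so it is a unit. Hence $(v_m,\ldots,v_h)$ contains $u^{p^m-1}$, and with it every $t_i$. Together with \eqref{eq:v}, this proves
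\begin{equation}\label{eq:ideals}
(v_m,\ldots,v_h)=(t_1,\ldots,t_n,\,u^{p^m-1}).
\end{equation}

Next, if $m\geq2$, take $j=m$ in \eqref{eq:solve}. Modulo $(v_m,\ldots,v_{h-1})$, each $t_i$ is a multiple of $u^{p^m-1}$. So for $0<l<m$, equation \eqref{eq:v} provides $c'_l\in B_0$ with
\[c'_l\equiv c_l\pmod u,\qquad v_l\equiv c'_lu^{p^l-1}\pmod{v_m,\ldots,v_{h-1}}.\]
If $m=1$, there are no such $l$. In either case, set
\[J=(p,c'_1,\ldots,c'_{m-1},v_m,\ldots,v_{h-1}).\]
This ideal has $h$ generators and contains $v_0,\ldots,v_{h-1}$. By \eqref{eq:ideals}, $J+(v_h)$ is generated by the $h+1$ elements
\[t_1,\ldots,t_n,\ u^{p^m-1},\ p,\ c'_1,\ldots,c'_{m-1}\]
of $\pp B_*$. We check that they form a regular sequence. By flatness, $u$ is a nonzerodivisor on $B_*/(t)$, so $B_*/(t,u^{p^m-1})$ is a finite iterated extension of copies of $B_*/(t,u)$. The latter module is flat over $R_0$, and $c'_l$ acts on it as $c_l$. Hence $p,c'_1,\ldots,c'_{m-1}$ is regular on it, and therefore on the iterated extension.
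\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{lem:upper}, the height of $F_n(R)$ is at most $m+n$. For the lower bound, it suffices to find an $\Ee_\infty$-map from $R$ to a test algebra $R'$ of height $m$. Indeed, Proposition \ref{prop:height} and the ring map $F_n(R)\to F_n(R')$ then show that $F_n(R)$ is not $K(m+n)$-acyclic, so it is not $T(m+n)$-acyclic.

If $m=-1$, then $p$ is nilpotent in the nonzero ring $\pi_0R$, and we take $R'$ to be any residue field of $\pi_0R$.

If $m\geq1$, then $K(m)\otimes R\neq0$, because a ring spectrum is $K(m)$-acyclic exactly when it is $T(m)$-acyclic \cite[Lemma 2.3]{LMMT24}. By the K\"unneth formula, $L_{T(m)}(\MU\otimes R)\neq0$. The chromatic Nullstellensatz \cite[Corollary 5.2]{BSY22} says that every nonzero $T(m)$-local $\Ee_\infty$-ring maps to some $E_m(L)$ with $L$ algebraically closed. As $\MU\otimes R$ is connective, we obtain an $\Ee_\infty$-map $\MU\otimes R\to e_m(L)$. It supplies both an algebra structure on $R'=e_m(L)$ and a map $R\to R'$.
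\end{proof}

\section{The proof of Theorem \ref{thm2}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $p$ is a unit in $\pi_0R$, then $F_n(R)$ is rational. It is nonzero because it has a ring map to $R$, so it has height zero.

Suppose that $p$ is not a unit and $\Lambda[1/p]=0$. Then $R$ maps to a field of characteristic $p$, so the height is at least $n-1$ by Proposition \ref{prop:height}. Choose $r$ with $p^r=0$ in $\Lambda$. Then $p^r$ vanishes in $\pi_0R/p^{r+1}$, so $p^r(1-px)=0$ for some $x\in\pi_0R$. The ring $R'=R[(1-px)^{-1}]$ is rationally trivial, and $R\to R'$ is an equivalence modulo $p$. Both $T^n\otimes-$ and homotopy fixed points preserve equivalences modulo $p$. For $j\geq n\geq1$, Lemma \ref{lem:upper} now gives $T(j)\otimes F_n(R)\simeq T(j)\otimes F_n(R')=0$. Here we use that $R'$ is $T(i)$-acyclic for all $i\geq0$, being a rationally trivial $R$-algebra.

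Finally, suppose that $\Lambda[1/p]\neq0$. Choose a prime $\mathfrak q\subset\Lambda$ with $p\notin\mathfrak q$, and a maximal ideal $\mathfrak m\supset\mathfrak q$. Then $p\in\mathfrak m$, since $p$ lies in the Jacobson radical of $\Lambda$. A valuation ring dominating the local domain $(\Lambda/\mathfrak q)_{\mathfrak m}$ is a test algebra of height zero, and it receives a map from $R$. By Proposition \ref{prop:height} and Lemma \ref{lem:upper}, the height is $n$.
\end{proof}

\end{document}
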